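\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{List}[thm]{List}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}

\title[The inequality $\chi\le 840K^3$]{Holomorphic 2-forms and the inequality $\chi\le 840K^3$ for threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex projective threefold $Y$ of general type satisfies $\chi(\OO_Y)\le 840\vol(Y)$, and that the constant is optimal. The main step is the bound $\vol(Y)\ge \frac1{264}$ for threefolds with two independent holomorphic $2$-forms.
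\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geography of threefolds of general type changes considerably when the minimal model is not Gorenstein. In the Gorenstein case the Miyaoka--Yau inequality \cite{Miy} forces $\chi(\OO_Y)$ to be negative, whereas in general it can be positive. Chen and Hacon \cite{CH} found a substitute valid for all threefolds of general type: there is a constant $c$ such that
\[\chi(\OO_Y)\le c\cdot\vol(Y).\]
Their method gives $c=32\cdot 120^3$, a value they expected to be far from optimal.

In this paper we determine the best constant.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth projective threefold of general type. Then
\[\chi(\OO_Y)\le 840\vol(Y).\]
Equality holds if and only if $\chi(\OO_Y)=2$ and $\vol(Y)=\frac1{420}$, and this case occurs.
\end{thm}

Since $\chi(\OO_Y)\le 1+h^{2,0}(Y)$, the problem concerns holomorphic $2$-forms. Chen and Jiang \cite{CJ} showed how to bound the volume when $h^{2,0}\ge3$, using the determinant of the sheaf generated by these forms. Bie, Du and Yu then proved that $\vol(Y)\ge\frac1{420}$ for every threefold of general type \cite{BDY1}, and classified the threefolds of minimal volume \cite{BDY2}. We use their bound for the case $\chi(\OO_Y)\le2$ of Theorem \ref{thm:main}, and our extremal example is taken from their list.

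The critical case is $\chi(\OO_Y)=3$. Here there may be only two $2$-forms, so the determinant need not move, and the general bound $\frac1{420}$ would only give $c=1260$. Our main step deals with this situation:

\begin{thm}\label{thm:two}
Let $Y$ be a smooth projective threefold of general type with $h^{2,0}(Y)\ge2$. Then $\vol(Y)\ge\frac1{264}$.
\end{thm}

Two generically independent $2$-forms define a field of planes on $Y$, which is either a foliation or a generically contact distribution. In both cases it degenerates along a divisor $D$ on which the two forms stay independent. By the vanishing theorem their squares lift to sections of $2(K_Y+D)$, and this gives a pencil of small degree. In particular, Theorem \ref{thm:two} requires no enumeration of baskets of singularities and does not depend on \cite{BDY1,BDY2}.

Section \ref{sec:pencils} contains the estimates for pencils, and Theorem \ref{thm:two} is proved in Section \ref{sec:two}. In Section \ref{sec:geo} we treat the case $h^{2,0}\ge3$ and deduce Theorem \ref{thm:main}.

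\subsection*{Notation and conventions}
Varieties are complex and projective. For $\QQ$-divisors, $\equiv$ denotes numerical equivalence, and $A\succeq B$ means that $A-B$ is pseudo-effective. We write $q$, $p_g$ and $P_k$ for the irregularity, the geometric genus and the plurigenera.

Unless otherwise stated, $Y$ is a smooth threefold of general type. Its invariants are birational, so we blow it up whenever convenient. We assume that there is a birational morphism $\pi\colon Y\to X$ onto a $\QQ$-factorial terminal minimal model, and we set
\[L=\pi^*K_X,\qquad K_Y=L+E.\]
Thus $L$ is nef and big, $\vol(Y)=L^3$, and $E$ is an effective exceptional $\QQ$-divisor. Every member of $|kK_Y|$ has the form $\pi^*D+kE$ with $D\in|kK_X|$, and therefore contains $\lceil kE\rceil$.

\section{Pencils of small degree}\label{sec:pencils}

The estimates of this section are variants of those of Chen--Zuo \cite{CZ} and Chen--Chen \cite[\S\S 2--3]{CC3}. We give proofs, because our pencils are dominated by a pluricanonical divisor only numerically, and because we need to keep track of $E$.

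\begin{defin}
Let $m$ be a positive integer. An \emph{$m$-pencil} on $Y$ is a morphism $f\colon Y\to\Gamma$ with connected fibres onto a smooth curve, whose general fibre $F$ satisfies $mL\succeq F$.
\end{defin}

\begin{lem}\label{lem:moving}
Let $G$ be a divisor with $mK_Y\succeq G$.
\begin{enumerate}
\item If $|G|$ is base point free, then $mL\succeq G$.
\item If $h^0(G)\ge2$, then some blow-up of $Y$ has an $m$-pencil.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For rational $t>m$ the divisor $tK_Y-G$ is big, so it is $\QQ$-linearly equivalent to some $R\ge0$. For sufficiently divisible $k$ we have $kR+|kG|\subset|ktK_Y|$. As $|kG|$ is free, it follows that $R\ge tE$. Hence $tL\succeq G$, and we let $t$ tend to $m$.

(ii) The hypothesis is preserved by pulling $G$ back to a blow-up. Resolve the base locus of a pencil in $|G|$, apply (i) to its moving part, and take the Stein factorization.
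\end{proof}

If $F$ is a smooth surface of general type, we denote by $H$ the pull-back to $F$ of the canonical divisor of its minimal model.

\begin{lem}\label{lem:restriction}
Let $F$ be a component of a very general member of a base point free system on $Y$, and assume $mL\succeq F$. Then $(m+1)L|_F\succeq H$ and
\[\vol(Y)\ge\frac{L|_F\cdot H}{m(m+1)}\ge\frac{H^2}{m(m+1)^2}.\]
\end{lem}

\begin{proof}
The surface $F$ is smooth and of general type. For each rational $t>m$ fix an effective $\QQ$-divisor $R_t\equiv tL-F$. Since $F$ is very general, we may assume that it is not a component of any $R_t$. On $X$ we have
\[(t+1)K_X\equiv K_X+\pi_*F+\pi_*R_t.\]
Let $F'$ be the minimal resolution of the normalization of $\pi(F)$. By adjunction, the right-hand side pulls back to the sum of $K_{F'}$ and an effective $\QQ$-divisor. The surface $F$ dominates $F'$, which dominates the minimal model. So $(t+1)L|_F\succeq H$ for all $t>m$, which gives the first claim.

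The inequalities follow from $mL^3\ge (L|_F)^2$, since $L|_F$ and $H$ are nef.
\end{proof}

When $H^2$ is small we also use curves on $F$. We call an algebraic family of curves \emph{free} if its general member is integral and avoids any prescribed finite set.

\begin{lem}\label{lem:curves}
Let $F$ be a very general fibre of an $m$-pencil, and let $C$ be a very general member of a free family on $F$ with $H\succeq C$. Set $\xi=LC$. Then $\xi>0$ and:
\begin{enumerate}
\item $\vol(Y)\ge\dfrac{\xi}{m(m+1)}$;
\item $k\xi\ge 2p_a(C)-2+\lceil(k-2m-2)\xi\rceil$ for every integer $k$;
\item $(2m+1)\xi\ge\lceil E\rceil C$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $C$ is nef on $F$ and $L|_F$ is big, so $\xi>0$. Statement (i) follows from Lemma \ref{lem:restriction}.

Set $L_k=kK_Y-\lceil kE\rceil$. We claim that for all integers $k$ and all rational $t>m$
\begin{equation}\label{eq:Lk}
L_kC\ge 2p_a(C)-2+(k-2t-2)\xi.
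\end{equation}
The number $L_kC-k\xi$ is periodic in $k$, so we may assume $k\gg0$.

Take $R_t$ as in the previous proof and set $\Delta=(k-1)E+R_t$. The divisor
\[kK_Y-F-(K_Y+\Delta)\equiv(k-1-t)L\]
is nef and big. By Nadel vanishing and the restriction sequence for multiplier ideals \cite[\S\S 9.4, 9.5]{Laz}, every section of $\OO_F(kK_F)\otimes\cJ(\Delta|_F)$ extends to a section of $kK_Y$.

On $F$ fix an effective $\QQ$-divisor $R'\equiv(t+1)L|_F-C$, which exists by Lemma \ref{lem:restriction}, and set $\Delta'=\Delta|_F+R'$. The ideal $\cJ(\Delta')\subset\cJ(\Delta|_F)$ coincides with $\OO_F(-\lfloor\Delta'\rfloor)$ outside a finite set. We may assume that $C$ avoids this set and is not a component of $\Delta'$. Since
\[kK_F-C-(K_F+\Delta')\equiv(k-2t-2)L|_F,\]
Nadel vanishing shows that every section of $\mathcal A=\OO_C(kK_F-\lfloor\Delta'\rfloor)$ extends to a section of $\OO_F(kK_F)\otimes\cJ(\Delta')$, and hence to a section of $kK_Y$. The same formula gives
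\[\deg\mathcal A\ge 2p_a(C)-2+(k-2t-2)\xi.\]
In particular $\mathcal A$ is globally generated for $k\gg0$. All sections of $kK_Y$ vanish on $\lceil kE\rceil$, so $\mathcal A\subset\OO_C(L_k)$. This proves \eqref{eq:Lk}.

Now let $t$ tend to $m$. Statement (ii) follows because $L_kC$ is an integer and $L_kC\le k\xi$. For $k=1$ we obtain
\[K_FC-\lceil E\rceil C\ge K_FC+C^2-(2m+1)\xi,\]
and (iii) follows since $C^2\ge0$.
\end{proof}

It remains to find suitable curves. The $2$-forms enter through the following well-known fact.

\begin{lem}\label{lem:inject}
Let $Y$ be any smooth threefold fibred over a curve, and let $F$ be a smooth fibre with $q(F)=0$. Then the pull-back $H^0(\Omega^2_Y)\to H^0(K_F)$ is injective.
\end{lem}

\begin{proof}
Let $\eta\ne0$ lie in the kernel, and let $u$ be a local parameter on the base at the image of $F$. Near $F$ write $\eta=u^k\eta'$, where $\eta'$ gives a nonzero section of $\Omega^2_Y|_F$. Then $du\wedge\eta'$ vanishes along $F$. For $k=0$ this is the hypothesis, and for $k>0$ it follows from $d\eta=0$. So $\eta'|_F$ is a nonzero section of $du\wedge\Omega^1_F\cong\Omega^1_F$, a contradiction.
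\end{proof}

\begin{lem}\label{lem:small}
Assume $h^{2,0}(Y)\ge2$, and let $F$ be a very general fibre of an $m$-pencil $Y\to\Gamma$ with $H^2\le2$. After blowing up $Y$, there is a free family of curves $C$ on $F$ with $H\succeq C$ such that one of the following holds:
\begin{itemize}
\item[(a)] $p_a(C)\ge3$;
\item[(b)] $C$ is the general fibre of a genus $2$ fibration $Y\to B$, whose hyperelliptic involution acts as $-1$ on $H^0(\Omega_Y^2)$.
\end{itemize}
Moreover, if $H^2=1$ then $h^{2,0}(Y)=2$.
\end{lem}

\begin{proof}
Assume first $q(F)>0$. Debarre's inequality \cite{Deb} gives $H^2\ge2p_g(F)\ge 2q(F)$, so $H^2=2$ and $p_g(F)=q(F)=1$. By \cite{Cat}, the canonical model of such a surface is a double cover of the symmetric square of an elliptic curve $A$, and $H$ is numerically equivalent to the pull-back of the elliptic curve $\{x+y\mid y\in A\}$, for any $x\in A$. For general $x$ this pull-back $C$ is reduced and avoids any given finite set. It is irreducible, because $F$ is not covered by elliptic curves. Since $p_a(C)=1+H^2=3$, we are in case (a).

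Assume now $q(F)=0$. Then $p_g(F)\ge h^{2,0}(Y)\ge2$ by Lemma \ref{lem:inject}, and the last claim follows from Noether's inequality. Blow up $Y$ so that the relative canonical map over $\Gamma$ is a morphism. The moving part $|M|$ of $|K_F|$ is then free. Let $C$ be a component of a general member of $|M|$, so that $H\succeq C$.

If $|M|$ is not composed with a pencil, then $C^2\ge2$, since $F$ is not rational. As $K_FC\ge C^2$, we are in case (a).

Otherwise $C$ is a general fibre of the Stein factorization $Y\to B$ of the relative canonical map, and we may assume that it has genus $2$. Let $\iota$ be the birational involution of $Y$ given by the hyperelliptic involution of the fibres, and let $Y_1$ be a smooth model of $Y/\iota$ mapping to $\Gamma$. The general fibre of $B\to\Gamma$ is a rational curve, since $q(F)=0$. Hence the general fibre of $Y_1\to\Gamma$ is a rational surface, and $h^{2,0}(Y_1)=0$ by Lemma \ref{lem:inject}. Invariant holomorphic forms on $Y$ descend to $Y_1$, so $\iota$ acts as $-1$ on $H^0(\Omega^2_Y)$.
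\end{proof}

\section{Threefolds with two 2-forms}\label{sec:two}

In this section we prove Theorem \ref{thm:two}. Fix a two-dimensional subspace $V\subset H^0(\Omega^2_Y)$ with basis $\eta_1,\eta_2$. Via the isomorphism $\bigwedge^2\Omega^2_Y\cong\Omega^1_Y\otimes K_Y$, the exterior product of $\eta_1$ and $\eta_2$ defines a twisted $1$-form
\[\omega\in H^0(\Omega^1_Y\otimes K_Y).\]
Explicitly, let $\Omega$ be a local generator of $K_Y$ and write $\eta_i=\Omega(v_i,\cdot,\cdot)$. Then $\omega=\theta\otimes\Omega$, where $\theta=\Omega(v_1,v_2,\cdot)$. In particular
\begin{equation}\label{eq:wedge}
\theta\wedge\eta=0\quad\text{for all }\eta\in V.
\end{equation}
Multiplying $\theta$ by a function $g$ multiplies $\theta\wedge d\theta$ by $g^2$. Therefore the local expressions $(\theta\wedge d\theta)\otimes\Omega^{\otimes2}$ glue to a section
\[s\in H^0(3K_Y).\]
We distinguish three cases.

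\begin{List}\label{list}~
\begin{itemize}
\item[$(R)$] $\omega=0$: the two forms generate a sheaf of rank one.
\item[$(F)$] $\omega\ne0$ and $s=0$: the kernel of $\omega$ is a foliation.
\item[$(C)$] $s\ne0$: the kernel of $\omega$ is a contact structure on a dense open set.
\end{itemize}
\end{List}

Table \ref{tab} records the pencil and the bound that we obtain in each case.

\begin{table}[htb]
\caption{Pencils and volumes}\label{tab}
\begin{tabular}{ccc}
\toprule
Case & $m$-pencil & lower bound for $\vol(Y)$\\
\midrule
$(R)$ & $m=2$ & $1/18$\\
$(F)$ & $m=6$ & $1/210$\\
$(C)$ & $m=8$ & $1/264$\\
\bottomrule
\end{tabular}
\end{table}

We need two preliminary results. The first underlies the determinant method of \cite{CJ}.

\begin{lem}\label{lem:det}
Every nonzero subsheaf $\cE\subset\Omega^2_Y$ satisfies $2K_Y\succeq c_1(\cE)$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $\cE$. If $r=3$, then $2K_Y-c_1(\cE)$ is effective. If $r\le2$, we use $\Omega^2_Y\cong T_Y\otimes K_Y$ to obtain a generically surjective map $\Omega^1_Y\to\cE^\vee\otimes K_Y$. Since $K_Y$ is pseudo-effective, every torsion-free quotient of $\Omega^1_Y$ has pseudo-effective determinant \cite{CP}. Hence $2K_Y\succeq rK_Y\succeq c_1(\cE)$.
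\end{proof}

For a holomorphic $2$-form $\eta$ and a divisor $D$, set
\[I(D,\eta)=\int_Yc_1(D)\wedge\eta\wedge\bar\eta.\]
If $D$ is prime, then $I(D,\eta)\ge0$, with equality exactly when $\eta$ pulls back to zero on a resolution of $D$. If $D$ is ample and $\eta\neq0$, then $I(D,\eta)>0$. As $K_Y$ is big, we get
\begin{equation}\label{eq:positive}
I(K_Y,\eta)>0\quad\text{for all }\eta\ne0.
\end{equation}

The second result produces the pencils. The restriction of $2$-forms to the components of pluricanonical divisors is also used in \cite{BDY1}.

\begin{lem}\label{lem:lift}
Let $D$ be an effective divisor such that $I(D,\eta)>0$ for every nonzero $\eta\in V$. Then $h^0(2K_Y+2D)\ge2$.
\end{lem}

\begin{proof}
Consider the components of $D$ on which some form in $V$ has nonzero pull-back. Take a blow-up $Y'\to Y$ on which their strict transforms are smooth and disjoint, and let $S$ be the union of these transforms. Each component of $S$ has $p_g>0$, and $V\to H^0(K_S)$ is injective by assumption. So we can choose independent sections $\alpha_1,\alpha_2\in H^0(K_S)$, each supported on a single component. Then $\alpha_1^2$ and $\alpha_2^2$ are also independent.

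The pair $(Y',S)$ is plt and $K_{Y'}+S$ is big. The minimal model program \cite{KM} gives a $\QQ$-factorial plt pair $(W,T)$ with $K_W+T$ nef and big. The components of $S$ are not uniruled, so none of them is contracted. Thus $T$ is normal and birational to $S$, and we may regard $\alpha_1,\alpha_2$ as sections of $\omega_T$.

Since $W$ is Cohen--Macaulay, the residue sequence
\[0\to\OO_W(K_W)\to\OO_W(K_W+T)\to\omega_T\to0\]
is exact. The square of a local lift of $\alpha_i$ is well defined modulo $\OO_W(2K_W+T)$. In this way we obtain two global sections of the quotient sheaf
\[\OO_W(2K_W+2T)/\OO_W(2K_W+T).\]
They are independent, because at the generic points of $T$ they equal $\alpha_1^2$ and $\alpha_2^2$.

The variety $W$ is klt and $K_W+T$ is a nef and big $\QQ$-Cartier Weil divisor. Hence $H^1(W,\OO_W(2K_W+T))=0$ by Kawamata--Viehweg vanishing, and both sections lift. Therefore
\[h^0(2K_Y+2D)\ge h^0(2K_{Y'}+2S)=h^0(2K_W+2T)\ge2.\qedhere\]
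\end{proof}

In case $(F)$ we apply this to the zero divisor of $\omega$.

\begin{lem}\label{lem:F}
In case $(F)$, some blow-up of $Y$ has a $6$-pencil, and $\vol(Y)\ge\frac1{210}$.
\end{lem}

\begin{proof}
Let $Z\ge0$ be the divisorial part of the zero scheme of $\omega$.

\smallskip
\noindent\textbf{Step 1:} \emph{$I(Z,\eta)=I(K_Y,\eta)$ for all $\eta\in V$.}

We argue as in Bott's vanishing theorem \cite{Bott}. The form $\omega$ embeds $\cN=\OO_Y(Z-K_Y)$ in $\Omega^1_Y$, and $\cN$ is a subbundle on an open set $U$ whose complement has codimension at least $2$. By the theorem of Frobenius, $U$ is covered by analytic open sets on which $\cN$ has an exact generator $du_a$. Write $du_a=g_{ab}\,du_b$. Differentiating gives $dg_{ab}\wedge du_b=0$, so $dg_{ab}$ is a section of $\cN$. By \eqref{eq:wedge} we have $d\log g_{ab}\wedge\eta=0$.

Thus the class $c_1(\cN)\cup\eta\in H^1(Y,K_Y)$ vanishes on $U$. By Hartogs' theorem, an extension of $\OO_Y$ by $K_Y$ that splits on $U$ splits on $Y$. So this class is zero, and $I(Z-K_Y,\eta)=0$.

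\smallskip
\noindent\textbf{Step 2:} \emph{construction of the pencil.}

By Step 1 and \eqref{eq:positive}, Lemma \ref{lem:lift} applies to $Z$ and gives $h^0(2K_Y+2Z)\ge2$. The saturation of $V\otimes\OO_Y$ in $\Omega_Y^2$ has determinant $\OO_Y(Z)$, so $2K_Y\succeq Z$ by Lemma \ref{lem:det}. Hence $6K_Y\succeq 2K_Y+2Z$, and Lemma \ref{lem:moving} yields a $6$-pencil.

\smallskip
\noindent\textbf{Step 3:} \emph{the volume.}

If $H^2\ge2$, then $\vol(Y)\ge\frac{2}{6\cdot49}=\frac1{147}$ by Lemma \ref{lem:restriction}. Otherwise take $C$ as in Lemma \ref{lem:small}, so that $p_a(C)\ge2$. Lemma \ref{lem:curves}(ii) with $k=15$ gives $15\xi\ge3$. Hence $\vol(Y)\ge\xi/42\ge\frac1{210}$.
\end{proof}

In case $(C)$ the pencil has larger degree, but the section $s$ gives additional control on curves of genus $2$.

\begin{lem}\label{lem:C}
In case $(C)$, some blow-up of $Y$ has an $8$-pencil, and $\vol(Y)\ge\frac1{264}$.
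\end{lem}

\begin{proof}
By \eqref{eq:positive}, Lemma \ref{lem:lift} applies to the divisor of $s$ and gives $P_8\ge2$. So we may assume that $Y$ has an $8$-pencil. If $H^2\ge3$, then $\vol(Y)\ge\frac3{8\cdot81}=\frac1{216}$ by Lemma \ref{lem:restriction}.

If $H^2\le2$, take $C$ as in Lemma \ref{lem:small}. Since $\vol(Y)\ge\xi/72$, it suffices to show that $\xi\ge\frac3{11}$.

In case (a), Lemma \ref{lem:curves}(ii) with $k=19$ gives $19\xi\ge5$. Hence $4\xi>1$, and $k=22$ gives $22\xi\ge4+\lceil4\xi\rceil\ge6$, as required.

In case (b), let $\iota$ be the hyperelliptic involution. It changes the sign of both $\eta_1$ and $\eta_2$, so it fixes $\omega$, and hence $s$. The isomorphism $K_Y|_C\cong K_C$ is equivariant, because $\iota$ acts trivially on $B$. So $s|_C$ is a nonzero invariant section of $3K_C$. If $C$ has equation $y^2=p(x)$ with $\deg p=6$, then the invariant part of $H^0(3K_C)$ is spanned by $y(dx/y)^3$. Therefore $s$ vanishes at the six Weierstrass points of $C$.

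Write the divisor of $s$ as $\pi^*D+3E$ with $D\in|3K_X|$. If one of the Weierstrass points lies outside the support of $E$, then near this point $\pi^*D$ is a nonzero integral divisor, so $3\xi=\pi^*D\cdot C\ge1$. Otherwise $\lceil E\rceil C\ge6$, and Lemma \ref{lem:curves}(iii) gives $17\xi\ge6$. In either case $\xi\ge\frac13>\frac3{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In case $(R)$ of List \ref{list}, the forms $\eta_1,\eta_2$ are sections of an invertible subsheaf of $\Omega^2_Y$. Lemmas \ref{lem:det} and \ref{lem:moving} give a $2$-pencil, so $\vol(Y)\ge\frac1{18}$ by Lemma \ref{lem:restriction}. Cases $(F)$ and $(C)$ are Lemmas \ref{lem:F} and \ref{lem:C}.
\end{proof}

\section{Applications to geography}\label{sec:geo}

\subsection{Threefolds with many 2-forms}

For $h^{2,0}\ge3$ we follow the determinant method of \cite{CJ}. Crude constants are enough for our purpose.

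\begin{prop}\label{prop:many}
Set $h=h^{2,0}(Y)$.
\begin{enumerate}
\item If $h=3$, then $\vol(Y)\ge\frac1{147}$.
\item If $h\ge4$, then $\vol(Y)\ge\frac h{108}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cE\subset\Omega^2_Y$ be the subsheaf generated by the global sections, let $r\le3$ be its rank, and set $n=h^0(\det\cE)$. After choosing $r$ generically independent sections, Cramer's rule embeds $H^0(\Omega^2_Y)$ in $H^0(\det\cE)^{\oplus r}$. So $n\ge h/r$.

We claim that $\vol(Y)\ge n/36$ if $n\ge2$. Pull $|\det\cE|$ back to a blow-up on which its moving part $|M|$ is free. Then $2L\succeq M$ by Lemmas \ref{lem:det} and \ref{lem:moving}. Let $d$ be the dimension of the image of the map defined by $|M|$, so that $n\ge d+1$.
\begin{itemize}
\item If $d=1$, then $M\equiv aF$, where $a\ge n-1$ and $F$ is the fibre of a $2$-pencil. Lemma \ref{lem:restriction} gives $L^2F\ge\frac19$. Hence $L^3\ge\frac a2L^2F\ge\frac{n-1}{18}$.
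\item If $d=2$, let $F\in|M|$ be very general. Then $M|_F\equiv aC$, where $a\ge n-2$ and $C$ is the general fibre of a fibration of $F$. Lemma \ref{lem:restriction} gives $3LC\ge HC\ge1$. Hence $L^3\ge\frac14LM^2\ge\frac{n-2}{12}$.
\item If $d=3$, then $L^3\ge\frac18M^3\ge\frac{n-3}8$.
\end{itemize}
This proves the claim. Statement (ii) follows, and so does (i) if $n\ge2$.

There remains the case $h=r=3$. Then $\det\cE\subset\OO_Y(2K_Y)$, so there is a divisor $D\in|2K_Y|$. By \eqref{eq:positive} and Lemma \ref{lem:lift} we have $P_6\ge2$, so we may assume that $Y$ has a $6$-pencil. Since $h=3$, Lemma \ref{lem:small} shows that $H^2\ge2$. Hence $\vol(Y)\ge\frac1{147}$ by Lemma \ref{lem:restriction}.
\end{proof}

\subsection{The extremal case}

We now state the results on small volumes that we take from the literature.

\begin{thm}\label{thm:known}~
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{BDY1})} Every smooth threefold of general type has volume at least $\frac1{420}$.
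\item \textup{(\cite{BDY2})} There is a threefold of general type with volume $\frac1{420}$ such that $P_1=P_2=P_3=P_4=0$ and $P_5>0$.
\item \textup{(\cite{CC0})} A smooth threefold of general type with $q>0$ has volume at least $\frac1{22}$.
\end{enumerate}
\end{thm}

The threefold in (ii) is the rigid model called Altair in \cite{BDY2}. Its Euler characteristic is determined by the properties just listed:

\begin{lem}\label{lem:extremal}
Let $Y$ be a smooth threefold as in Theorem \ref{thm:known}\textup{(ii)}. Then $\chi(\OO_Y)=2$.
\end{lem}

\begin{proof}
We have $p_g=0$ by assumption, $q=0$ by Theorem \ref{thm:known}(iii), and $h^{2,0}\le1$ by Theorem \ref{thm:two}. So it suffices to exclude $\chi(\OO_Y)=1$.

Assume $\chi(\OO_Y)=1$. The sums below run over the pairs $(b,r)$, with $0<2b\le r$, in the basket of $X$. Set $\tau=\sum b^2/r-K_X^3$ and $x^+=\max(x,0)$. For $1\le k\le4$, Reid's Riemann--Roch formula \cite[\S10]{Reid} reads
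\[\chi((k+1)K_X)-\chi(kK_X)=-2-\frac{k^2}2\tau+\frac k2\sum b+\sum(kb-r)^+.\]
Since $\chi(K_X)=-1$ and $\chi(kK_X)=P_k$ for $k\ge2$, the left-hand side takes the values $1,0,0,P_5$. Therefore
\[\tau=4,\qquad\sum b=10,\qquad\sum(3b-r)^+=5,\qquad\sum(4b-r)^+=14+P_5\ge15.\]
We have $(4b-r)^+\le(3b-r)^++b$, with equality only if $3b\ge r$. So $3b\ge r$ for every pair, and $\sum r=25$. It follows that
\[25K_X^3=25\sum\frac{b^2}r-100=\sum\frac{(5b-2r)^2}r.\]
The integers $5b-2r$ have sum zero and do not all vanish, so at least two of them are nonzero. If $r_1,r_2$ are the corresponding indices, then $25K_X^3\ge\frac1{r_1}+\frac1{r_2}\ge\frac4{25}$. This contradicts $K_X^3=\frac1{420}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\chi(\OO_Y)\le2$, the inequality follows from Theorem \ref{thm:known}(i). Equality then holds exactly when $\chi(\OO_Y)=2$ and $\vol(Y)=\frac1{420}$, and this case occurs by Theorem \ref{thm:known}(ii) and Lemma \ref{lem:extremal}.

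If $\chi(\OO_Y)\ge3$, then $h=h^{2,0}(Y)\ge\chi(\OO_Y)-1\ge2$. By Theorem \ref{thm:two} and Proposition \ref{prop:many}, the ratio $(h+1)/\vol(Y)$ is at most $792$ for $h=2$, at most $588$ for $h=3$, and at most $135$ for $h\ge4$. Hence $\chi(\OO_Y)\le792\vol(Y)$, and the inequality of the theorem is strict.
\end{proof}

\end{document}
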